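\documentclass[a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}
\newtheorem*{thmintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^1}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\p}{\partial}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fM}{\mathfrak{M}}
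\newcommand{\rg}{\mathbf{g}}
\newcommand{\rk}{\mathbf{k}}
\newcommand{\WFA}{\mathrm{WF}_{\mathrm{a}}}
\newcommand{\wick}[1]{{:}#1{:}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Wick rotation for interacting fields]{Wick rotation and analytic states for interacting quantum fields on non-stationary backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a non-perturbative Wick rotation theorem for an interacting quantum field on spacetimes without symmetries. For the $P(\phi)_2$ model, at any coupling and on any real analytic globally hyperbolic surface with compact Cauchy surfaces, the Schwinger functions of the Wick-rotated metric continue analytically to the Wightman functions. The resulting states satisfy an analytic microlocal spectrum condition on the whole spacetime. It follows that they have the Reeh--Schlieder property and that the model obeys the timelike tube theorem. The proof rests on a model-independent result for Hamiltonians that depend analytically on time.
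\end{abstract}

\maketitle

\section{Introduction and summary}

\subsection{Introduction}
The usual route to an interacting quantum field theory is to construct its Schwinger functions in Euclidean signature and to continue them to real time by the Osterwalder--Schrader theorem \cite{OS,GJ}. The continuation is driven by the semigroup $e^{-sH}$. Its extensions to curved spacetimes therefore rely on isometries: see \cite{JR} for static spacetimes, and \cite{FHN,BJM} for the $P(\phi)_2$ model on de Sitter space.

For \emph{linear} fields this restriction has been lifted. G\'erard and Wrochna \cite{GW} constructed states of the Klein--Gordon field on analytic spacetimes from the Calder\'on projectors of a Wick-rotated elliptic problem. Wrochna \cite{Wr} then showed that the Euclidean Green's function and the two-point function come from one holomorphic function of the two time variables.

These states satisfy an analytic version of the microlocal spectrum condition of \cite{BFK}, introduced by Strohmaier, Verch and Wollenberg \cite{SVW}. Conditions of this type make sense for interacting fields as well. They imply the Reeh--Schlieder property \cite{SVW} and, as shown by Strohmaier and Witten \cite{SW}, the curved spacetime version of Borchers' timelike tube theorem \cite{Bo}. Both theorems assume that a suitable state exists. Apart from conformal theories, we know of no earlier example of an interacting field with such a state on a spacetime without Killing fields. The two main tools of \cite{GW,Wr}, Calder\'on projectors and the propagation of analytic singularities, are specific to linear equations.

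Kontsevich and Segal \cite{KS} proposed to define a field theory on a domain of complex metrics, and deduced from their axioms a unitary evolution on analytic globally hyperbolic cobordisms. In that approach the existence of the theory is a hypothesis. For the $P(\phi)_2$ model, Segal's axioms on Riemannian surfaces were studied by Pickrell \cite{Pi}, and the real time theory with variable coefficients goes back to Dimock \cite{Di}, see also \cite{GP}.

In this paper we connect the two signatures for the $P(\phi)_2$ model. We treat all correlation functions, and we assume neither a symmetry nor a small coupling.

\subsection{Main result}
Let $M=I\times\Sph$, where $I\ni 0$ is an open interval, and let
\[
\rg=e^{2\sigma(t,\theta)}\big(-N^2(t,\theta)dt^2+d\theta^2\big),\qquad N>0,
\]
be real analytic. Every analytic globally hyperbolic surface with compact connected Cauchy surfaces has this form. Let $P$ be a polynomial of even degree at least $4$, whose coefficients are real analytic functions on $M$, the leading one being positive. Canonical quantization gives Hamiltonians $H(t)$ on a Hilbert space $\cH$, and a causal field $\phi$ that solves
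\[
\Box_\rg\phi=\wick{P'(\phi)}_\rg
\]
and equals the canonical field $\varphi$ at $t=0$.

Setting $t=\ii s$ turns $\rg$ into the complex metric $\rk=e^{2\sigma(\ii s,\theta)}(N^2(\ii s,\theta)ds^2+d\theta^2)$. Let $E(s,s')$, $s<s'$, be the associated transfer operator, i.e.\ the propagator of $\p_s\psi=H(\ii s)\psi$. The \emph{Schwinger functions} of the cylinder $\{|s|<a\}$ with boundary state $\Psi\in\cH$ are
\begin{equation}\label{eq:schwinger}
S_n=\big(\Psi\,\big|\,E(-a,s_1)\varphi(\theta_1)E(s_1,s_2)\cdots\varphi(\theta_n)E(s_n,a)\Psi\big),\quad s_1<\dots<s_n.
\end{equation}
In conformal coordinates, which exist near any analytic spacelike Cauchy curve, they are the moments of the Euclidean functional integral (Proposition \ref{prop:FK}). Omitting the spatial variables in (1), we have:

\begin{thmintro}[see Prop.~\ref{prop:an} and Thms.~\ref{thm:WF}--\ref{thm:RS} for details]
Let $a>0$ be small, $0\neq\Psi\in\cH$ and $\Omega=E(0,a)\Psi$. Then $\Omega\neq0$, the $\cH$-valued distributions $\Phi_n=\phi(x_1)\cdots\phi(x_n)\Omega$ are well defined on $M^n$, and the following holds.
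\begin{enumerate}
\item There is $\delta>0$ such that for each $n$, the Schwinger function and the Wightman function $\cW_n=(\Omega|\Phi_n)$ come from one holomorphic function $F_n$ on a connected domain:
\[
\begin{aligned}
S_n(s_1,\dots,s_n)&=F_n(\ii s_1,\dots,\ii s_n),&& -\delta<s_1<\dots<s_n<\delta,\\
\cW_n(t_1,\dots,t_n)&=F_n\big((t_1,\dots,t_n)+\ii\Gamma_n0\big),&& |t_j|<\delta .
\end{aligned}
\]
Here $\Gamma_n\subset\rr^n$ is the open convex cone defined in \eqref{eq:Gn}.
\item At every point of the analytic wave front set of $\Phi_n$, over all of $M^n$, the rightmost non-zero covector is causal and future directed.
\item $\Omega$ is cyclic for the von Neumann algebra $\fM(O)$ of every non-empty open set $O\subset M$.
\end{enumerate}
The vectors $\Omega$ obtained in this way, together with $0$, form a dense subspace of $\cH$. Moreover, $\fM(O)=\fM(O_{\rm T})$, where $O_{\rm T}$ is the timelike envelope of $O$.
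\end{thmintro}

Part (1) is the interacting counterpart of the main result of \cite{Wr}, and part (2) that of \cite{GW}.

The main difficulty is to reach real times far from $t=0$. At a complex time $z$ the operator $H(z)$ is not symmetric, and the evolution parallel to the real axis is not bounded in general. However, the non-symmetric part of $H(z)$ is $O(|\Im z|)$ relative to the energy. The Schr\"odinger equation is therefore parabolic along paths on which $\Im z$ decays at a sufficiently large exponential rate, and such paths come close to any real time. We show that the resulting propagators are temperate as the path approaches the real axis. This takes the place of propagation of singularities. Deforming a Lorentzian evolution into the complex domain in this way is in the spirit of \cite[Sec.~5]{KS}. The exact light cone in (2) is obtained by choosing the spatial coordinate so that the speed of light is constant on a given time slice, a device that we borrow from the theory of quantum energy inequalities \cite{FH}.

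Let us state the limits of the result. The model is two-dimensional and space is compact, although Section \ref{sec:abstract} needs neither assumption. The time function is arbitrary but fixed, and we do not compare the quantizations belonging to different time functions. Condition (2) is the ordered cone condition needed for the applications in \cite{SVW,SW}; we do not prove the finer description by graphs proposed in \cite{BFK}.

\subsection{Summary}
Section \ref{sec:abstract} develops complex time evolution for analytic families of quadratic forms. Section \ref{sec:model} sets up the model in real time, mostly by classical methods, and checks the abstract hypotheses. The main results are proved in Section \ref{sec:wick}. In Section \ref{sec:conf} we identify \eqref{eq:schwinger} with a functional integral in conformal coordinates.

\section{Complex time evolution}\label{sec:abstract}

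\subsection{Setup}
Let $\cQ$ and $\cH$ be separable Hilbert spaces, with $\cQ$ continuously and densely embedded in $\cH$. Thus $\cQ\subset\cH\subset\cQ^*$, and we denote the three norms by $\|\cdot\|_+$, $\|\cdot\|$, $\|\cdot\|_-$. We identify
\[
\fB:=B(\cQ,\cQ^*)
\]
with the space of bounded sesquilinear forms on $\cQ$. A form $B\in\fB$ is \emph{coercive} if $\Re(\psi|B\psi)\geq c\|\psi\|_+^2-C\|\psi\|^2$ for some $c>0$ and $C$. This is an open condition in $\fB$.

Let $X\subset\rr^d$ be a convex open neighborhood of $0$, with coordinates $x=(x^0,\dots,x^{d-1})$, and let $e_0=(1,0,\dots,0)$.

\begin{hypothesis}\label{hyp}
We are given unitary operators $W(x)$ on $\cH$, $x\in X$, with $W(0)=1$ and the following properties.
\begin{enumerate}
\item[(i)] $W(x)$ and $W(x)^*$ preserve $\cQ$ and are locally bounded in $B(\cQ)$.
\item[(ii)] There are real analytic maps $A_\mu:X\to\fB$, with values in symmetric forms, such that for $\psi\in\cQ$ we have $W(\cdot)\psi\in C(X;\cQ)\cap C^1(X;\cQ^*)$ and
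\[
\ii\p_\mu W(x)\psi=A_\mu(x)W(x)\psi.
\]
\item[(iii)] $A_0(x)$ is coercive for every $x\in X$.
\end{enumerate}
\end{hypothesis}

The role of the future light cone is played by
\[
V_x:=\{y\in\rr^d:\ y^0>0,\ y\cdot A(x)\text{ is coercive}\},
\]
an open convex cone containing $e_0$. We write $\cC\Subset V_x$ if $\cC$ is an open convex cone such that $e_0\in\cC$ and $\overline{\cC}\setminus\{0\}\subset V_x$. On such a cone $|y|\leq Cy^0$. Complex points are written $w=x+\ii y$.

\subsection{Boundary values of holomorphic functions}
Let $\Gamma\subset\rr^m$ be an open convex cone, and let $\Gamma^\circ=\{\xi:\xi\cdot y\geq0\ \forall y\in\Gamma\}$. A \emph{local tube} is a set $\{w\in\cc^m:|w-b|<\delta,\ \Im w\in\Gamma\}$ with $b$ real. A holomorphic function $F$ on it, with values in a Hilbert space, is \emph{temperate} if $\|F(w)\|\leq C\operatorname{dist}(\Im w,\p\Gamma)^{-l}$ for some $l$. We use four facts from \cite[Thms.~3.1.15, 8.4.8, 8.5.6]{Ho}.

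\begin{enumerate}
\item[(B1)] If $F$ is temperate, then $F(\cdot+\ii y)$ converges to a distribution $F(\cdot+\ii\Gamma0)$ as $y\to0$ in $\Gamma$.
\item[(B2)] If this distribution vanishes, then $F=0$.
\item[(B3)] The covectors in $\WFA(F(\cdot+\ii\Gamma0))$ belong to $\Gamma^\circ$.
\item[(B4)] Let $u$ be a scalar distribution and $f$ a real-valued analytic function. If $f|_{\supp u}$ has a local maximum at $x$ and $df(x)\neq0$, then $(x,\pm df(x))\in\WFA(u)$. In particular, if $\WFA(u)\cap-\WFA(u)=\emptyset$, then $\supp u$ is open and closed.
\end{enumerate}

The proofs of (B1)--(B3) are the same for vector-valued functions; see \cite{SVW} for the wave front set in this case. In (B1), $y$ may approach $\p\Gamma$ arbitrarily fast. Indeed, the proof only needs a bound $\|F(x+\ii y+\ii\tau Y)\|\leq C\tau^{-l}$ for one small $Y\in\Gamma$, and this holds uniformly in $y\in\Gamma$ by convexity.

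\subsection{Evolution along complex segments}
We recall Lions' theorem \cite[Ch.~3]{LM}. Let
\[
\cY=L^2([0,1];\cQ)\cap H^1([0,1];\cQ^*)\subset C([0,1];\cH).
\]
If $B\in L^\infty([0,1];\fB)$ is uniformly coercive, then
\begin{equation}\label{eq:lions}
\cY\ni\psi\mapsto\big(\p_\tau\psi+B\psi,\ \psi(0)\big)\in L^2([0,1];\cQ^*)\times\cH
\end{equation}
is an isomorphism. Scalar products of elements of $\cY$ can be differentiated by the Leibniz rule.

For nearby complex points $w,w'$ we set
\[
B(\tau)=\ii(w-w')\cdot A\big(w'+\tau(w-w')\big).
\]
If this is uniformly coercive, we let $U(w,w')$ be the map $\psi(0)\mapsto\psi(1)$ for the equation $\p_\tau\psi+B\psi=0$. Formally, $U(w,w')=W(w)W(w')^{-1}$.

\begin{lemma}\label{lem:seg}
Let $b\in X$ and $\cC\Subset V_b$. There are $\delta,c_0>0$ with the following property. Let $D$ be the set of $(w,w')$ such that $|w-b|<\delta$, $|w'-b|<\delta$ and
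\[
y'-y\in\cC,\qquad |w-w'|\max(|y|,|y'|)<c_0\epsilon,\qquad\text{where }\epsilon:=(y'-y)^0.
\]
Then $U$ is defined and holomorphic on $D$ with values in $B(\cQ^*,\cQ)$, and
\begin{equation}\label{eq:bounds}
\|U(w,w')\|_{B(\cH)}\leq e^{C\epsilon},\qquad \|U(w,w')\|_{B(\cQ^*,\cQ)}\leq C\epsilon^{-3}.
\end{equation}
If $(w,w')\in D$ tends to a real point $(x,x')$, then $U(w,w')\to W(x)W(x')^*$ strongly on $\cH$.
\end{lemma}

\begin{proof}
Let $x(\tau)=x'+\tau(x-x')$ and $B_0(\tau)=\ii(x-x')\cdot A(x(\tau))$. The form $B_0$ is skew-symmetric, and in the norm of $\fB$,
\[
B(\tau)=B_0(\tau)+(y'-y)\cdot A(x(\tau))+O\big(|w-w'|\max(|y|,|y'|)\big).
\]
For small $\delta$, the middle term is bounded below by $\epsilon(2c\|\psi\|_+^2-C\|\psi\|^2)$, uniformly for $y'-y\in\cC$. Hence for small $c_0$ we have on $D$:
\begin{equation}\label{eq:coer}
\Re(\psi|B\psi)\geq\epsilon\big(c\|\psi\|_+^2-C\|\psi\|^2\big),\quad \|B-B_0\|\leq C\epsilon,\quad \|B\|+\|\p_\tau B\|\leq C.
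\end{equation}
So $U$ is defined. It is holomorphic in $B(\cH)$ because \eqref{eq:lions} depends holomorphically on $(w,w')$. Differentiating $\|\psi\|^2$ gives the first bound in \eqref{eq:bounds}, and also
\begin{equation}\label{eq:energy}
\epsilon\int_0^1\|\psi\|_+^2\,d\tau\leq C\|\psi(0)\|^2+C\epsilon^{-1}\int_0^1\|\p_\tau\psi+B\psi\|_-^2\,d\tau,\qquad\psi\in\cY.
\end{equation}

Now let $\psi$ solve the homogeneous equation, with $\|\psi(0)\|=1$. By \eqref{eq:energy}, its norm in $L^2([0,1];\cQ)$ is $O(\epsilon^{-1/2})$. For $\lambda\in[\frac12,1]$, the function $\psi(\lambda\tau)$ solves the equation with coefficient $\lambda B(\lambda\tau)$. By \eqref{eq:lions} it is a smooth function of $\lambda$ with values in $\cY$. Differentiating at $\lambda=1$, we see that $v=\tau\p_\tau\psi$ belongs to $\cY$ and satisfies
\[
\p_\tau v+Bv=-(B+\tau\p_\tau B)\psi,\qquad v(0)=0.
\]
By \eqref{eq:energy}, $v$ is $O(\epsilon^{-3/2})$ in $L^2([0,1];\cQ)$. Thus $\psi$ is $O(\epsilon^{-3/2})$ in $H^1([\frac12,1];\cQ)$, and so $\|\psi(1)\|_+\leq C\epsilon^{-3/2}$.

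The same argument shows that the evolution over $[\frac12,1]$ is $O(\epsilon^{-3/2})$ in $B(\cH,\cQ)$. The adjoint of the evolution over $[0,\frac12]$ is the evolution for $B(\frac12-\tau)^*$, to which the argument also applies. So the evolution over $[0,\frac12]$ is $O(\epsilon^{-3/2})$ in $B(\cQ^*,\cH)$. Composing the two proves the second bound in \eqref{eq:bounds}. Holomorphy in $B(\cQ^*,\cQ)$ follows from local boundedness and holomorphy in $B(\cH)$.

Finally, let $\chi\in\cQ$ and $\chi(\tau)=W(x(\tau))\chi$. Then $\chi(\cdot)\in\cY$ and $\p_\tau\chi+B_0\chi=0$, so $\p_\tau(\chi|\psi)=(\chi|(B_0-B)\psi)$. By \eqref{eq:coer} and \eqref{eq:energy},
\[
\big|(W(x)\chi|U(w,w')\psi(0))-(W(x')\chi|\psi(0))\big|\leq C\epsilon^{1/2}\|\chi\|_+.
\]
This gives weak convergence to $W(x)W(x')^*$. The limit is unitary and $\|U\|\leq e^{C\epsilon}$, so the convergence is strong.
\end{proof}

We always take $\delta\leq c_0$ so small that $(x,w')\in D$ whenever $x$ is real, $|x-b|<\delta$, and $w'$ belongs to the local tube $\cT=\{|w'-b|<\delta,\ y'\in\cC\}$. We set
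\[
L(w'):=W(b)^*U(b,w'),\qquad w'\in\cT.
\]
This function is holomorphic and $O((y'^0)^{-3})$ in $B(\cQ^*,\cQ)$, it is bounded in $B(\cH)$, and its strong boundary value is $W(x')^*$. By (B2), the functions $L$ attached to different $b$ and $\cC$ agree on any local tube where both are defined, and
\begin{equation}\label{eq:UL}
U(x,w')=W(x)L(w'),\qquad x\text{ real},\ |x-b|<\delta,\ w'\in\cT.
\end{equation}

The next statement extends \eqref{eq:UL} to distant points.

\begin{proposition}\label{prop:far}
Let $b,b'\in X$ and $\cC\Subset V_{b'}$. There are $\delta_1,\kappa>0$ and a holomorphic $B(\cQ^*,\cQ)$-valued function $\widetilde U$ on
\[
\{(w,w'):\ |w-b|<\delta_1,\ |w'-b'|<\delta_1,\ y'\in\cC,\ |y|<\kappa y'^0\}
\]
such that $\|\widetilde U(w,w')\|\leq C(y'^0)^{-6}$, and $\widetilde U(x,w')=W(x)L(w')$ for real $x$.
\end{proposition}

\begin{proof}
Choose $\cC'\Subset V_{b'}$ containing $\overline\cC\setminus\{0\}$. Then choose $\eta\in\,]0,1[$ such that $y'-\eta y'^0e_0\in\cC'$ for all $y'\in\cC$. Cover the segment $[b',b]$ by finitely many balls from Lemma \ref{lem:seg}, and subdivide it by equidistant points $b'=b_0,b_1,\dots,b_k=b$. Put
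\[
\zeta=(w'-b')^0,\qquad w_j=b_j+2^{-j}\eta\,\zeta e_0,\quad 0\leq j\leq k.
\]
The points $w_j$ depend holomorphically on $w'$, and $\Im\zeta=y'^0>0$.

We check that each step lies in one of the sets $D$ of Lemma \ref{lem:seg}. For the pair $(w_{j+1},w_j)$, the difference of the imaginary parts is $\epsilon e_0$, and both of them have length at most $2\epsilon$. So this pair qualifies if $k$ is large and $\delta_1$ is small. We fix such a $k$. The pair $(w_0,w')$ qualifies, with the cone $\cC'$, if $\delta_1$ is small. The pair $(w,w_k)$ qualifies if $\kappa$ and $\delta_1$ are small. In all cases $\epsilon$ is comparable to $y'^0$.

We define
\[
\widetilde U(w,w')=U(w,w_k)U(w_k,w_{k-1})\cdots U(w_1,w_0)U(w_0,w').
\]
The norm estimate follows from the second bound in \eqref{eq:bounds} for the two outer factors and the first bound for the others. If $w=x$ is real and $w'\to x'$, all the $w_j$ tend to real points and the product converges strongly to $W(x)W(x')^*$. So $\widetilde U(x,\cdot)$ and $W(x)L(\cdot)$ are bounded in $B(\cH)$ and have the same boundary value. They coincide by (B2).
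\end{proof}

\subsection{Analytic vectors}
Let $a_0$ be the number $\delta$ above for $b=0$. For $-a_0<s<s'<a_0$ we set
\[
E(s,s'):=U(\ii se_0,\ii s'e_0).
\]
This is the propagator of $\p_s\psi=A_0(\ii se_0)\psi$ from $s'$ down to $s$. Since $A_0(\bar w)=A_0(w)^*$, we have
\begin{equation}\label{eq:refl}
E(s,s')^*=E(-s',-s).
\end{equation}

\begin{proposition}\label{prop:an}
For $\Omega\in\cH$ the following are equivalent:
\begin{enumerate}
\item[a)] $t\mapsto W(te_0)\Omega\in\cH$ is real analytic near $t=0$;
\item[b)] $\Omega=E(0,a)\Psi$ for some $a\in\,]0,a_0[$ and $\Psi\in\cH$;
\item[c)] $x\mapsto W(x)\Omega$ is real analytic on $X$ with values in $\cQ$.
\end{enumerate}
The vectors with these properties are dense in $\cQ$, and $E(0,a)$ is injective.
\end{proposition}

\begin{proof}
Let $\cT$ be the tube at $b=0$. For $w'\in\cT$ the function $U(\cdot,w')$ is holomorphic near $0$. By \eqref{eq:UL}, every vector $L(w')\Psi$ therefore satisfies a). Since $E(0,a)=L(\ii ae_0)$, b) implies a).

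Assume a), and let $G(z)$ be the holomorphic extension of $W(te_0)\Omega$. The function $L(ze_0)G(z)$ is bounded and holomorphic on a small upper half-disc. Its boundary value is the constant $\Omega$, so it is constant. Thus $\Omega=L(\ii ae_0)G(\ii a)$ for \emph{all} small $a>0$, and in particular b) holds. Given $b\in X$, apply Proposition \ref{prop:far} with $b'=0$ and take $a<\delta_1$. Then $W(x)\Omega=\widetilde U(x,\ii ae_0)G(\ii a)$ is analytic near $b$ with values in $\cQ$. This proves c), which trivially implies a).

Suppose that $\chi\in\cQ^*$ annihilates all these vectors, and let $\psi\in\cQ$. Then $(\chi|L(\cdot)\psi)=0$ on $\cT$. The $\cQ$-valued function $L(\cdot)\psi$ is temperate. Its boundary value is $W(\cdot)^*\psi$, which is weakly continuous in $\cQ$ by Hypothesis \ref{hyp}. Hence $(\chi|W(x)^*\psi)=0$ near $x=0$, and so $\chi=0$. This proves density.

If $E(0,a)\Psi=0$, then by \eqref{eq:UL} the function $z\mapsto U(ze_0,\ii ae_0)\Psi$ vanishes for small real $z$. It is holomorphic near the segment $\ii[0,a[$, so $E(s,a)\Psi=0$ for $0\leq s<a$. Letting $s\to a$ gives $\Psi=0$.
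\end{proof}

We call these vectors \emph{analytic}, and we denote by $G_\Omega(w)$ the holomorphic extension of $W(x)\Omega$. If $\chi$ is analytic, then near the real points
\begin{equation}\label{eq:Ladj}
(\chi|L(w)\psi)=(G_\chi(\bar w)|\psi),\qquad\psi\in\cQ^*.
\end{equation}
This follows from (B2) for $\psi\in\cH$, and by continuity in general.

\subsection{Products of Heisenberg operators}
For $B\in\fB$ and $f\in C_{\rm c}^\infty(X)$ we set
\[
B(x)=W(x)^*BW(x),\qquad B(f)=\int f(x)B(x)\,dx\in\fB,
\]
where the integral is taken in the weak sense.

\begin{theorem}\label{thm:abs}
Assume Hypothesis \ref{hyp}. Let $B_1,\dots,B_n\in\fB$ and let $\Omega$ be analytic. Then the vectors $B_j(f_j)\cdots B_n(f_n)\Omega$, $j=n,\dots,1$, belong to $\cQ$, and there is a $\cQ$-valued distribution $\Phi$ on $X^n$ such that
\[
\Phi(f_1\otimes\dots\otimes f_n)=B_1(f_1)\cdots B_n(f_n)\Omega .
\]
If $(b_1,\xi_1,\dots,b_n,\xi_n)\in\WFA(\Phi)$ and $j$ is the largest index with $\xi_j\neq0$, then $\xi_j\in V_{b_j}^\circ$.
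\end{theorem}

\begin{proof}
Fix $b_1,\dots,b_n\in X$ and cones $\cC_l\Subset V_{b_l}$. For small $\kappa>0$, consider the open convex cone
\[
\Gamma=\big\{(y_1,\dots,y_n):\ y_l\in\cC_l\text{ for all }l,\ \ |y_l|<\kappa y_{l+1}^0\text{ for }l<n\big\}.
\]
By Proposition \ref{prop:far},
\begin{equation}\label{eq:F}
F(w_1,\dots,w_n)=L(w_1)B_1\widetilde U(w_1,w_2)B_2\cdots\widetilde U(w_{n-1},w_n)B_nG_\Omega(w_n)
\end{equation}
is a holomorphic $\cQ$-valued function on a local tube at $(b_1,\dots,b_n)$ with cone $\Gamma$. It is bounded by $C\prod_l(y_l^0)^{-6}$, hence temperate. Let $\Phi$ be its boundary value.

We identify $\Phi$ by induction on $n$. Let $F'(w_2,\dots,w_n)$ be the function \eqref{eq:F} for $B_2,\dots,B_n$, and let $\Phi'$ be its boundary value; for $n=1$ we put $F'=\Phi'=\Omega$. Let $\chi$ be an analytic vector, and let $y_1\to0$ with the other imaginary parts fixed. By \eqref{eq:Ladj} and Proposition \ref{prop:far}, locally uniformly in the real parts,
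\[
(\chi|F)\longrightarrow\big(W(x_1)\chi\,\big|\,B_1W(x_1)F'\big)=(\chi|B_1(x_1)F').
\]
Integrate against $f_1\otimes\dots\otimes f_n$, with $f_l$ supported near $b_l$, and let $(y_2,\dots,y_n)\to0$. By (B1) this iterated limit equals the joint limit. Since $F'$ converges to $\Phi'$ as a $\cQ$-valued distribution, we obtain
\[
\big(\chi\,\big|\,\Phi(f_1\otimes\dots\otimes f_n)\big)=\big(\chi\,\big|\,B_1(f_1)\Phi'(f_2\otimes\dots\otimes f_n)\big).
\]
Analytic vectors are dense in $\cQ$, so $\Phi(f_1\otimes\cdots\otimes f_n)=B_1(f_1)\Phi'(f_2\otimes\cdots\otimes f_n)$. In particular the right-hand side lies in $\cQ$. The locally defined distributions $\Phi$ thus agree on overlaps, and a partition of unity gives the first assertion.

For the second one, let $y_j\in V_{b_j}$ and choose $\cC_j\ni y_j$. Put $y_l=\lambda^{l-j}e_0$ for $l\neq j$. For large $\lambda$ we have $(y_1,\dots,y_n)\in\Gamma$. Since $\xi_l=0$ for $l>j$, (B3) gives $\xi_j\cdot y_j+O(\lambda^{-1})\geq0$. Hence $\xi_j\cdot y_j\geq0$.
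\end{proof}

\section{The interacting field in real time}\label{sec:model}

\subsection{Geometric setup}\label{ss:setup}
From now on we fix the following data.
\begin{enumerate}
\item[1)] $M=I\times\Sph$, where $I\ni0$ is an open interval and $\Sph=\rr/2\pi\zz$. Points of $M$ are written $x=(t,\theta)$.
\item[2)] $\rg=e^{2\sigma}(-N^2dt^2+d\theta^2)$, where $\sigma$ and $N>0$ are real analytic on $M$.
\item[3)] $P(x,\lambda)=\sum_{j=0}^{2r}P_j(x)\lambda^j$, where $r\geq2$, the $P_j:M\to\rr$ are real analytic, and $P_{2r}>0$.
\end{enumerate}
The mass and any coupling to the curvature are included in $P_2$.

\begin{remark}
Let $(M,\rg)$ be an analytic globally hyperbolic surface with compact connected Cauchy surfaces. It has a smooth proper time function onto $\rr$ with timelike gradient \cite{BS}. Both properties survive approximation in the fine $C^1$ topology, so by \cite{Gr} we can take it analytic. Its normalized gradient flow then gives coordinates as in 1) and 2).
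\end{remark}

\subsection{Time-zero fields}
Let $\cH$ be the bosonic Fock space over $\ell^2(\zz)$, and put $\omega_k=\max(|k|,1)$. We set
\[
\begin{aligned}
\varphi(\theta)&=\textstyle\sum_k(4\pi\omega_k)^{-1/2}(a_ke^{\ii k\theta}+a_k^*e^{-\ii k\theta}),\\
\Pi(\theta)&=-\ii\textstyle\sum_k(\omega_k/4\pi)^{1/2}(a_ke^{\ii k\theta}-a_k^*e^{-\ii k\theta}),
\end{aligned}
\]
and
\[
H_0=\textstyle\sum_k\omega_ka_k^*a_k,\qquad\sD=\bigcap_mD(H_0^m).
\]
We identify $\cH$ with $L^2(\mu)$, where $\mu$ is the Gaussian measure on $\mathcal D'(\Sph)$ with covariance
\begin{equation}\label{eq:cov}
\frac1{4\pi}-\frac1{2\pi}\log\Big|2\sin\frac{\theta-\theta'}2\Big|.
\end{equation}
Colons without a subscript denote Wick ordering in this Fock space. For smooth functions $f$ and $p=(p_0,\dots,p_{2r})$ on $\Sph$ we define on $\sD$:
\[
\begin{gathered}
T_\pm[f]=\tfrac14\int f\,\wick{(\Pi\pm\p_\theta\varphi)^2}\,d\theta,\qquad V[p]=\sum_j\int p_j\,\wick{\varphi^j}\,d\theta,\\
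T[f]=T_+[f]+T_-[f],\qquad Z[f]=T_+[f]-T_-[f].
\end{gathered}
\]
The operators $V[p]$ are defined on $\sD$ because their Wick kernels are square summable. The operator $Z:=Z[1]=-\sum_kka_k^*a_k$ generates rotations: $e^{\ii\theta Z}\varphi(0)e^{-\ii\theta Z}=\varphi(\theta)$. The operators $T_\pm[1]$ are bounded below, and
\begin{equation}\label{eq:T1}
T[1]=H_0-\tfrac12\wick{q^2},\qquad q=(2\pi)^{-1/2}\textstyle\int\varphi\,d\theta.
\end{equation}

We need two classical facts.

\smallskip
(F1) \emph{For real $f$, each of the operators $T[f]$, $Z[f]$, $\varphi(f)$, $\Pi(f)$ is essentially self-adjoint on $\sD$. Its unitary group preserves $\sD$ and is differentiable there. Moreover $\|T_\pm[f]\psi\|\leq C\|f\|_{C^m}\|(H_0+1)\psi\|$ for some $m$.}

Indeed, $\Pi\pm\p_\theta\varphi$ contains only the modes with $\mp k\geq0$. Hence the coefficients of $a_k^*a_l$ in $T_\pm[f]$ are $O(\langle k\rangle\langle k-l\rangle^{-\infty})$, while those of $a_k^*a_l^*$ and $a_ka_l$ decrease rapidly in $(k,l)$. Such operators are $H_0$-bounded, and their class is stable under commutators with $H_0$. The same two properties hold for the smeared fields. The assertions then follow from the commutator theorem, see \cite[Thm.~X.37]{RS} and \cite[Sec.~2]{TL}.

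\smallskip
(F2) \emph{Let $Y=V[p]+\beta\wick{q^2}$ with $p$ and $\beta$ real and $p_{2r}>0$. Then $Y$ and $e^{-Y}$ belong to $L^m(\mu)$ for all $m<\infty$, and $H_0+Y$ is bounded below and essentially self-adjoint on $\sD$. The bounds are locally uniform in $(p,\beta)$ for the supremum norm.}

The integrability is Nelson's estimate \cite[Sec.~V.2]{Si}. Its proof needs two properties of the functional $Y_\Lambda$ built from the field $\varphi_\Lambda$ with modes $|k|\leq\Lambda$: that $\|Y-Y_\Lambda\|_2$ decays like a power of $\Lambda$, and that $Y_\Lambda\geq-C(\log\Lambda)^r$. The term $\beta\wick{q^2}$ affects neither, since $q^2\leq\int\varphi_\Lambda^2\,d\theta$ and $r\geq2$. The statements on $H_0+Y$ follow from hypercontractivity, see \cite{SH} and \cite[Sec.~X.9]{RS}.

\subsection{Change of the spatial coordinate}
In the next lemma, and in \eqref{eq:wickg} below, $\wick{e^{\lambda\varphi}}$ is the formal generating series of the Wick powers.

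\begin{lemma}\label{lem:diff}
Let $\gamma$ be an orientation preserving diffeomorphism of $\Sph$. There is a unitary operator $R$ with $R\sD=\sD$ such that
\begin{align}
R\varphi(\theta)R^*&=\varphi(\gamma(\theta)),\qquad R\,\Pi(\theta)R^*=\gamma'(\theta)\Pi(\gamma(\theta)),\label{eq:R1}\\
RT_\pm[(f\circ\gamma)/\gamma']R^*&=T_\pm[f]+\ell_\pm(f),\label{eq:R2}\\
R\,\wick{e^{\lambda\varphi}}(\theta)R^*&=\gamma'(\theta)^{-\lambda^2/4\pi}\,\wick{e^{\lambda\varphi}}(\gamma(\theta)),\label{eq:R3}
\end{align}
where $\ell_\pm$ are continuous linear functionals on $C^\infty(\Sph)$.
\end{lemma}

\begin{proof}
On $\sD$ we have
\begin{equation}\label{eq:comm}
\ii[T_\pm[f],\varphi]=\tfrac12f(\Pi\pm\p_\theta\varphi),\qquad \ii[T_\pm[f],\Pi]=\pm\tfrac12\p_\theta\big(f(\Pi\pm\p_\theta\varphi)\big).
\end{equation}
By (F1), $e^{\ii Z[f]}$ therefore satisfies \eqref{eq:R1} for the time-one flow of $f\p_\theta$. These flows generate a normal subgroup of the group of orientation preserving diffeomorphisms. That group is simple \cite{Th}, so \eqref{eq:R1} can be achieved for every $\gamma$.

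By \eqref{eq:R1} and \eqref{eq:comm}, the difference $RT_\pm[(f\circ\gamma)/\gamma']R^*-T_\pm[f]$ commutes on $\sD$ with all $a_k$ and $a_k^*$. It is thus a scalar, equal to its vacuum expectation value. This proves \eqref{eq:R2}.

Smeared Wick powers are the $L^2(\mu)$ limits of the coefficients of $\exp(\lambda\varphi_\epsilon(\theta)-\frac12\lambda^2v_\epsilon)$, where $\varphi_\epsilon=\rho_\epsilon*\varphi$ is a mollified field and $v_\epsilon$ is its variance. Conjugation by $R$ replaces $\varphi_\epsilon$ by $\widetilde\varphi_\epsilon=\rho_\epsilon*(\varphi\circ\gamma)$. By \eqref{eq:cov}, the variance of $\widetilde\varphi_\epsilon(\theta)$ is
\[
v_\epsilon-\tfrac1{2\pi}\log\gamma'(\theta)+o(1),
\]
uniformly in $\theta$. The covariances of these mollified fields converge off the diagonal and have a uniform logarithmic bound. By dominated convergence, the smeared Wick powers of $\widetilde\varphi_\epsilon(\theta)$, ordered with their own variance, converge in $L^2(\mu)$ to those of $\varphi(\gamma(\theta))$. Convergence in $L^2(\mu)$ implies strong resolvent convergence of multiplication operators, and conjugation by $R$ preserves the latter. This gives \eqref{eq:R3}.
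\end{proof}

For $f>0$, the equation $\gamma'=c^{-1}f\circ\gamma$ has a solution $\gamma$ which is a diffeomorphism of $\Sph$, for a suitable constant $c>0$. It is analytic if $f$ is. With this choice $(f\circ\gamma)/\gamma'=c$, so \eqref{eq:R2} gives, as in \cite{FH},
\begin{equation}\label{eq:QEI}
T_\pm[f]\text{ is bounded below if }f>0.
\end{equation}

\subsection{The Hamiltonians}
By (F2) we can fix a constant $C_*$ such that
\[
H_*:=H_0+\textstyle\int\wick{\varphi^{2r}}\,d\theta+C_*\geq1+\tfrac12H_0\quad\text{on }\sD.
\]
We let $\cQ\subset\cH$ be the completion of $\sD$ in the norm $(\psi|H_*\psi)^{1/2}$. Since $\sum_k\omega_k^{-2}<\infty$, the unsmeared field $\varphi(\theta)$ is a bounded form on $D(H_0^{1/2})$. Thus $\varphi(\theta)\in\fB$, and it is norm continuous in $\theta$. The smeared fields $\varphi(f)$ and $\Pi(f)$ are bounded from $\cQ$ to $\cH$.

\begin{lemma}\label{lem:forms}
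\begin{enumerate}
\item[i)] The linear maps $f\mapsto T_\pm[f]$ and $p\mapsto V[p]$ are bounded from $C^m(\Sph)$, respectively $C(\Sph)^{2r+1}$, to $\fB$.
\item[ii)] Let $f$ and $p$ be real and smooth, with $f>0$ and $p_{2r}>0$. If $|v|<\min f$, then $T[f]+V[p]+vZ$ is coercive.
\item[iii)] For such $f$ and $p$, the operator $T[f]+V[p]$ is essentially self-adjoint on $\sD$.
\item[iv)] The operators $R$ and $R^*$ of Lemma \ref{lem:diff} are bounded on $\cQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound on $T_\pm$ follows from (F1) by interpolation. If $p$ is real and $\|p_j\|_\infty\leq1$, then (F2) gives, with a uniform constant,
\[
\pm V[p]\leq H_0+2\textstyle\int\wick{\varphi^{2r}}\,d\theta+C\leq 2H_*+C'.
\]
This proves i).

For ii), choose $\beta>0$ such that $f\pm v>2\beta$ and $p_{2r}>\beta$. We have $T[f]+vZ=T_+[f+v]+T_-[f-v]$. By \eqref{eq:QEI} and \eqref{eq:T1},
\[
\begin{aligned}
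T[f]+V[p]+vZ&\geq2\beta T[1]+V[p]-C\\
&=\beta H_*+\Big(\beta H_0+V[p]-\beta\textstyle\int\wick{\varphi^{2r}}\,d\theta-\beta\wick{q^2}\Big)-C'.
\end{aligned}
\]
The expression in parentheses is bounded below by (F2).

By Lemma \ref{lem:diff}, conjugation by $R$ or $R^*$ maps the class of operators in iii) to itself, up to additive constants. By i) and ii), each operator in this class defines a norm equivalent to that of $\cQ$, after adding a constant. This proves iv). For iii), we can choose $\gamma$ so that $f$ becomes constant, and then apply \eqref{eq:T1} and (F2).
\end{proof}

The covariant Wick powers are ordered with respect to $-\frac1{2\pi}\log d_\rg$, where $d_\rg$ is the geodesic distance. On a time slice $d_\rg\sim e^\sigma|\theta-\theta'|$ near the diagonal. In view of \eqref{eq:cov}, we therefore set
\begin{equation}\label{eq:wickg}
\wick{e^{\lambda\varphi}}_\rg:=e^{\lambda^2(2\sigma+1)/8\pi}\,\wick{e^{\lambda\varphi}}.
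\end{equation}
The Hamiltonian of the model is
\begin{equation}\label{eq:H}
H(t):=T[N(t,\cdot)]+\int Ne^{2\sigma}\,\wick{P(x,\varphi)}_\rg\,d\theta=T[N(t,\cdot)]+V[p(t,\cdot)].
\end{equation}
The coefficients $p_j$ defined by this identity are real analytic on $M$, and $p_{2r}=Ne^{2\sigma}P_{2r}>0$. By Lemma \ref{lem:forms}, $H(t)$ is an analytic family of symmetric coercive forms.

Let $\widetilde H(t)$ be the Hamiltonian for the pullbacks of $\rg$ and $P$ under $(t,\theta)\mapsto(t,\gamma(\theta))$. These have $\widetilde N=(N\circ\gamma)/\gamma'$ and $\widetilde\sigma=\sigma\circ\gamma+\log\gamma'$. The term $\log\gamma'$ in \eqref{eq:wickg} cancels the factor in \eqref{eq:R3}, so
\begin{equation}\label{eq:covar}
R\widetilde H(t)R^*=H(t)+\ell(t),\qquad\ell(t)=(\ell_++\ell_-)(N(t,\cdot)).
\end{equation}
The scalar function $\ell$ is real analytic.

\subsection{Dynamics}
By Kisy\'nski's theorem \cite{Ki}, a smooth family $H(t)\in\fB$ of symmetric coercive forms has a unique unitary propagator $\cU(t,t')$ with the following properties. It is locally bounded on $\cQ$, and for $\psi\in\cQ$ the function $\cU(\cdot,t')\psi$ belongs to $C(I;\cQ)\cap C^1(I;\cQ^*)$ and solves $\ii\p_t\psi=H(t)\psi$. The \emph{interacting field} is
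\[
\phi(t,\theta):=\cU(0,t)\varphi(\theta)\cU(t,0)\in\fB.
\]
Its Wick powers are defined in the same way from \eqref{eq:wickg}, after smearing in $\theta$.

For an open set $J\subset\Sph$, let $\fA(J)$ be the von Neumann algebra generated by the Weyl operators $e^{\ii(\varphi(f)+\Pi(f'))}$ with $f,f'\in C_{\rm c}^\infty(J;\rr)$. For an open set $O\subset M$, let $\fM(O)$ be generated by the algebras $\cU(0,t)\fA(J)\cU(t,0)$ with $\{t\}\times J\subset O$.

\begin{proposition}\label{prop:dyn}
\begin{enumerate}
\item[i)] The family $W(t,\theta)=e^{-\ii\theta Z}\cU(t,0)$ on $X=I\times\rr$ satisfies Hypothesis \ref{hyp}. We have $\phi(x)=W(x)^*\varphi(0)W(x)$ and
\begin{equation}\label{eq:cone}
V_{(t,\theta)}\supset\{y:\ |y^1|<y^0\min N(t,\cdot)\}.
\end{equation}
\item[ii)] As distributions with values in forms on $\cQ$,
\[
\p_t\phi=N\,\cU(0,t)\Pi\,\cU(t,0),\qquad\Box_\rg\phi=\wick{P'(\phi)}_\rg.
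\]
\item[iii)] If $O_1$ and $O_2$ are causally disjoint, then $\fM(O_1)$ and $\fM(O_2)$ commute.
\end{enumerate}
\end{proposition}

\begin{proof}
i) Rotations commute with $H_*$, so they form a strongly continuous unitary group on $\cQ$. We find
\[
A_0(t,\theta)=T[N(t,\theta+\cdot)]+V[p(t,\theta+\cdot)],\qquad A_1=Z.
\]
These are analytic in $\fB$ by Lemma \ref{lem:forms} i). Part ii) of that lemma gives \eqref{eq:cone}.

ii) Let $Y$ be $\varphi(f)$ or $\Pi(f)$, with $f$ real. Conjugation by $e^{\ii\lambda Y}$ shifts $\Pi$ or $\varphi$ by a multiple of $f$. Hence, as forms on $\sD$,
\[
e^{-\ii\lambda Y}H(t)e^{\ii\lambda Y}-H(t)=\lambda\,\ii[H(t),Y]+\lambda^2B_\lambda(t),
\]
where $\ii[H(t),Y]\in\fB$ and $B_\lambda(t)$ is a polynomial in $\lambda$ with coefficients in $\fB$. In particular $e^{\ii\lambda Y}$ is bounded on $\cQ$, uniformly for $|\lambda|\leq1$. For two $\cQ$-valued solutions $\chi(t)$, $\psi(t)$ of the Schr\"odinger equation,
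\[
\p_t(\chi|e^{\ii\lambda Y}\psi)=\ii\lambda\big(e^{-\ii\lambda Y}\chi\,\big|\,(\ii[H(t),Y]+\lambda B_\lambda(t))\psi\big).
\]
Integrate in $t$, divide by $\ii\lambda$ and let $\lambda\to0$. Since $(\chi|\psi)$ is constant, this gives $\p_t(\chi|Y\psi)=(\chi|\ii[H(t),Y]\psi)$. It remains to insert
\[
\ii[H(t),\varphi]=N\Pi,\qquad \ii[H(t),\Pi]=\p_\theta N\p_\theta\varphi-Ne^{2\sigma}\wick{P'(\varphi)}_\rg .
\]

iii) We follow Glimm and Jaffe \cite{GJ2}. Consider first a time-independent Hamiltonian $T[f]+V[p]$. By (F1) and \eqref{eq:comm}, $e^{\ii tT[f]}$ acts on Weyl operators through the classical equations $\p_t\varphi=f\Pi$, $\p_t\Pi=\p_\theta f\p_\theta\varphi$. These propagate supports with speed $f(\theta)$.

Next, let $\overline J\subset J'$, and let $\rho\in C_{\rm c}^\infty(J')$ be equal to $1$ near $\overline J$. Then $e^{\ii tV[\rho p]}\in\fA(J')$, while $e^{\ii tV[(1-\rho)p]}$ commutes with $\fA(J)$. So conjugation by $e^{\ii tV[p]}$ maps $\fA(J)$ into $\fA(J')$. By Lemma \ref{lem:forms} iii) the Trotter formula applies. It shows that the group generated by $T[f]+V[p]$ also propagates the algebras $\fA(J)$ with speed at most $f(\theta)$.

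Now let $\cU_m$ be the propagator obtained by freezing $H(t)$ on time intervals of length $1/m$. The energy norms $(\psi|(H(t)+C)\psi)^{1/2}$ at the two ends of such an interval differ by a factor $1+O(1/m)$. So $\cU_m$ is bounded on $\cQ$, uniformly in $m$. Duhamel's formula gives $\cU_m-\cU=O(1/m)$ in $\fB$, and by unitarity $\cU_m\to\cU$ strongly. The characteristics of the frozen equations converge to the null curves of $\rg$. Hence
\[
\cU(t,t')\fA(J)\cU(t',t)\subset\fA(J')
\]
whenever $\{t\}\times J'$ contains all points at time $t$ that are causally related to $\{t'\}\times\overline J$. Since the algebras of disjoint subsets of $\Sph$ commute, iii) follows.
\end{proof}

\section{Wick rotation in the analytic case}\label{sec:wick}

We keep the setup 1)--3) of Subsection \ref{ss:setup}. By Proposition \ref{prop:an}, a vector $\Omega$ is analytic if and only if $\cU(t,0)\Omega$ is analytic near $t=0$, and also if and only if $\Omega=E(0,a)\Psi$. Here $E$ is the propagator of $\p_s\psi=H(\ii s)\psi$, as in \eqref{eq:schwinger}.

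\subsection{The analytic spectrum condition}
We call a non-zero covector \emph{future causal} if it is non-negative on all future directed timelike vectors, and \emph{past causal} if its opposite is future causal.

\begin{theorem}\label{thm:WF}
Let $\Omega$ be an analytic vector. Then $\Phi_n=\phi(x_1)\cdots\phi(x_n)\Omega$ is a $\cQ$-valued distribution on $M^n$. If
\[
(x_1,\xi_1,\dots,x_n,\xi_n)\in\WFA(\Phi_n),
\]
then the rightmost non-zero $\xi_j$ is future causal. For $\cW_n=(\Omega|\Phi_n)$ the same is true, and in addition the leftmost non-zero covector is past causal.
\end{theorem}

\begin{proof}
The existence of $\Phi_n$ follows from Theorem \ref{thm:abs} with $B_l=\varphi(0)$. Let $\xi_j$ be the rightmost non-zero covector, and write $x_j=(t_j,\theta_j)$.

Suppose first that $N(t_j,\cdot)$ is constant. Then the right-hand side of \eqref{eq:cone} at $x_j$ is the full cone of future directed timelike vectors. Theorem \ref{thm:abs} shows that $\xi_j$ is future causal.

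In general, choose an analytic diffeomorphism $\gamma$ for which $\widetilde N(t_j,\cdot)$ is constant, and mark the objects of the pulled back model by a tilde. By \eqref{eq:covar} and Lemma \ref{lem:forms} iv),
\[
R\,\widetilde\cU(t,0)R^*=\exp\Big(-\ii\int_0^t\ell\Big)\,\cU(t,0).
\]
Since $\ell$ is analytic, $R^*\Omega$ satisfies condition a) of Proposition \ref{prop:an} for the pulled back model. Moreover $R\widetilde\phi(t,\theta)R^*=\phi(t,\gamma(\theta))$. So the pullback of $\Phi_n$ is $R\widetilde\Phi_n$, where $\widetilde\Phi_n$ is built on $R^*\Omega$. The first case applies to $\widetilde\Phi_n$, and analytic wave front sets are invariant under analytic changes of coordinates.

The last assertion follows from $\overline{\cW_n(x_1,\dots,x_n)}=\cW_n(x_n,\dots,x_1)$.
\end{proof}

In particular, at each point of $\WFA(\cW_2)$ both covectors are non-zero, the first is past causal and the second is future causal.

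\subsection{Wick rotation of the time variables}
For $K,\delta>0$, let $D_n$ be the set of $z\in\cc^n$ such that $|z_j|<\delta$ for all $j$ and
\[
\Im(z_{j+1}-z_j)>K\,|\Re(z_{j+1}-z_j)|\,\max(|\Im z_j|,|\Im z_{j+1}|),\qquad j<n.
\]
This open set contains all the Euclidean points $\ii s$ with $-\delta<s_1<\dots<s_n<\delta$. It is connected, since scaling the real parts to zero retracts it onto the convex set of these points. If $4K\delta\leq1$, it also contains every $z$ with $|z_j|<\delta$ whose imaginary part lies in the open convex cone
\begin{equation}\label{eq:Gn}
\Gamma_n=\big\{y\in\rr^n:\ y_{j+1}-y_j>\tfrac12\max(|y_j|,|y_{j+1}|)\text{ for }j<n\big\}.
\end{equation}

\begin{theorem}\label{thm:wick}
Let $0<a<a_0$, $\Psi\in\cH$ and $\Omega=E(0,a)\Psi$. There are $K,\delta>0$ with $4K\delta\leq1$ and, for each $n$, a holomorphic function $F_n$ on $D_n$ with values in $C((\Sph)^n)$, such that
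\[
\begin{aligned}
S_n(s_1,\dots,s_n)&=F_n(\ii s_1,\dots,\ii s_n),&&-\delta<s_1<\dots<s_n<\delta,\\
\cW_n(t_1,\dots,t_n)&=F_n\big((t_1,\dots,t_n)+\ii\Gamma_n0\big),&&t_1,\dots,t_n\in\,]-\delta,\delta[.
\end{aligned}
\]
\end{theorem}

\begin{proof}
We apply Section \ref{sec:abstract} in the time variable alone, with $W(t)=\cU(t,0)$. Let $c_0$ be the constant of Lemma \ref{lem:seg} at $b=0$, and put $K=2/c_0$. If $\delta\leq c_0/8$ is small, then for $z\in D_n$ every pair $(z_j,z_{j+1})$ lies in the set $D$ of that lemma. Decreasing $\delta$, we can also assume by \eqref{eq:UL} that $G_\Omega(z)=U(z,\ii a)\Psi$ for $|z|<\delta$. We define
\[
F_n(z)=\big(G_\Omega(\bar z_1)\,\big|\,\varphi(\theta_1)U(z_1,z_2)\varphi(\theta_2)\cdots U(z_{n-1},z_n)\varphi(\theta_n)G_\Omega(z_n)\big).
\]
This is holomorphic on $D_n$ and continuous in the $\theta_j$. By \eqref{eq:bounds},
\[
|F_n(z)|\leq C_n\prod_{j<n}\big(\Im(z_{j+1}-z_j)\big)^{-3}.
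\]
In particular $F_n$ is temperate on local tubes with cone $\Gamma_n$.

At $z=\ii s$ we have $U(z_j,z_{j+1})=E(s_j,s_{j+1})$, $G_\Omega(z_n)=E(s_n,a)\Psi$ and $G_\Omega(\bar z_1)=E(-s_1,a)\Psi$. By \eqref{eq:refl}, $F_n(\ii s)$ is the Schwinger function \eqref{eq:schwinger}.

To find the boundary value, fix a real point in $]-\delta,\delta[^n$. If $\kappa\leq\frac13$, the cone $\{0<y_j<\kappa y_{j+1}\}$ used in the proof of Theorem \ref{thm:abs} is contained in $\Gamma_n$. On the corresponding local tube $U(z_j,z_{j+1})=\widetilde U(z_j,z_{j+1})$, because both are holomorphic in $z_j$ and equal $W(z_j)L(z_{j+1})$ for real $z_j$. By \eqref{eq:Ladj} we get $F_n=(\Omega|F)$ there, where $F$ is the function \eqref{eq:F} with $B_j=\varphi(\theta_j)$. By (B1) and Theorem \ref{thm:abs}, the boundary value of $F_n$ is $(\Omega|\phi(t_1,\theta_1)\cdots\phi(t_n,\theta_n)\Omega)$.
\end{proof}

\begin{remark}
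The cone $\Gamma_2$ contains the quadrant $\{y_1<0<y_2\}$, which is the cone of \cite{Wr} up to a sign convention. One should not expect the full tube $\{\Im z_1<\dots<\Im z_n\}$ of the stationary theory. Already for a free field with $N=N(t)$, the two-point function is singular where $\int_{z_1}^{z_2}N(z)\,dz$ equals the spatial distance, and for non-constant $N$ this can happen inside that tube.
\end{remark}

\subsection{The Reeh--Schlieder and timelike tube theorems}
The \emph{timelike envelope} $O_{\rm T}$ of an open set $O$ is the union of all compact timelike curves that can be deformed into a curve in $O$ through a smooth family of timelike curves with fixed endpoints. It is an open set containing $O$. The arguments below are adapted from \cite{SVW,SW}. We include them because we want statements about the von Neumann algebras $\fM(O)$.

\begin{theorem}\label{thm:RS}
Let $O\subset M$ be open and non-empty.
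\begin{enumerate}
\item[i)] Every analytic vector $\Omega\neq0$ is cyclic for $\fM(O)$. It is separating if some non-empty open set is causally disjoint from $O$.
\item[ii)] $\fM(O)=\fM(O_{\rm T})$.
\end{enumerate}
\end{theorem}

\begin{proof}
i) Let $\chi\perp\fM(O)\Omega$. Choose a small arc $J\ni0$ such that $\{t\}\times(\theta+J)\subset O$ for all $(t,\theta)$ in some non-empty open set. For $B_1,\dots,B_n\in\fA(J)$, the continuous function
\[
u(x_1,\dots,x_n)=(\chi|B_1(x_1)\cdots B_n(x_n)\Omega)
\]
vanishes on a non-empty open subset of $X^n$. The cones $V_x^\circ$ contain no lines, so $\WFA(u)\cap-\WFA(u)=\emptyset$ by Theorem \ref{thm:abs}. By (B4), $u=0$. Now set all times equal to zero. By a partition of unity, every Weyl operator is a product of rotated elements of $\fA(J)$. The Weyl operators act irreducibly, so $\chi=0$. The second assertion follows from the first and Proposition \ref{prop:dyn} iii).

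ii) Let $C$ belong to the commutant $\fM(O)'$, and let $\chi,\psi$ be analytic vectors. The distribution
\[
u(x)=(C^*\chi|\phi(x)\psi)-(\phi(x)\chi|C\psi)
\]
vanishes on $O$. By Theorem \ref{thm:WF} with $n=1$, all covectors in $\WFA(u)$ are causal.

We claim that $u=0$ on $O_{\rm T}$. Let $c_\lambda$, $\lambda\in[0,1]$, be timelike curves with fixed endpoints and $c_0\subset O$. Suppose that $c_\lambda$ meets $\supp u$ for a first value $\lambda_0>0$. For $\lambda$ slightly smaller than $\lambda_0$, choose points $x'\in c_\lambda$ and $x\in\supp u$ at minimal distance for the flat metric $dt^2+d\theta^2$. This distance tends to $0$ as $\lambda\to\lambda_0$. So $x'$ is not an endpoint, and $x-x'$ is orthogonal to the tangent vector $v$ of $c_\lambda$ at $x'$. Also, $v$ is still timelike at $x$. Applying (B4) to minus the squared distance from $x'$, we find a covector in $\WFA(u)$ at $x$ that annihilates $v$. A causal covector cannot annihilate a timelike vector, and the claim follows.

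Let $\{t\}\times J\subset O_{\rm T}$ and $f\in C_{\rm c}^\infty(J;\rr)$. The function $t'\mapsto\int u(t',\theta)f(\theta)\,d\theta$ is continuous, so it vanishes for $t'$ near $t$. The first identity in Proposition \ref{prop:dyn} ii), smeared in $\theta$ and integrated in time, is an identity of operators from $\cQ$ to $\cH$. We can therefore differentiate in $t'$. Since $N>0$, we obtain
\[
(C^*\chi|Y\psi)=(Y\chi|C\psi),\qquad Y=\cU(0,t)\big(\varphi(f)+\Pi(f')\big)\cU(t,0),
\]
for all $f,f'\in C_{\rm c}^\infty(J;\rr)$. Analytic vectors are dense in $\cQ$, so this holds for all $\chi,\psi\in\cQ$. Since $\cQ$ is a core for $Y$, the operator $C$ commutes with $e^{\ii Y}$. Thus $\fM(O)'\subset\fM(O_{\rm T})'$, which proves ii).
\end{proof}

\section{Conformal coordinates}\label{sec:conf}

\subsection{The functional integral}
For general $N$, the conformal class of $\rk$ is complex, which is why we defined $S_n$ through transfer operators. In this section we assume that $N=1$. This can be arranged near any analytic spacelike Cauchy curve, by extending an analytic parameter $\theta$ on the curve to two null coordinates $\theta\pm t$.

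Let $\mu_0$ be the Gaussian measure on $\mathcal D'(\rr\times\Sph)$ with covariance $(-\p_s^2+\omega^2)^{-1}$. Its sharp time fields $\varphi_s$ have law $\mu$ and form the Markov process with semigroup $e^{-sH_0}$. We take $a<a_0$ so small that $\Re p_{2r}(\ii s,\cdot)>0$ for $|s|\leq a$. By \eqref{eq:T1} and \eqref{eq:H},
\[
H(\ii s)=H_0+Y_s,\qquad Y_s=V[p(\ii s,\cdot)]-\tfrac12\wick{q^2}.
\]
The Euclidean interaction is
\[
\mathcal A:=\int_{-a}^aY_s(\varphi_s)\,ds=\int_{\{|s|<a\}}\wick{P(\varphi)}_\rk\,d\mathrm{vol}_\rk-\frac12\int_{-a}^a\wick{q_s^2}\,ds.
\]
Here the coefficients of $P$, and $\sigma$ in \eqref{eq:wickg}, are evaluated at $t=\ii s$. The last term removes the auxiliary mass that $\mu_0$ gives to the constant mode.

\begin{proposition}\label{prop:FK}
Let $N=1$ and $\Psi\in L^\infty(\mu)$. Then $e^{-\mathcal A}\in L^m(\mu_0)$ for all $m<\infty$. For $-a<s_1<\dots<s_n<a$ and $f_j\in C^\infty(\Sph;\rr)$,
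\[
\int S_n\,\prod_jf_j(\theta_j)\,d\theta_j=\int\varphi_{s_1}(f_1)\cdots\varphi_{s_n}(f_n)\,\overline{\Psi(\varphi_{-a})}\,\Psi(\varphi_a)\,e^{-\mathcal A}\,d\mu_0.
\]
\end{proposition}

\begin{proof}
By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\int|e^{-\mathcal A}|^m\,d\mu_0\leq\frac1{2a}\int_{-a}^a\int e^{-2am\Re Y_s}\,d\mu\,ds,
\end{equation}
which is finite by (F2).

Replace each $\varphi(f_j)$ by a bounded function $h(\varphi(f_j))$ on both sides, and replace $p(\ii s,\cdot)$ by a step function of $s$ whose leading coefficient has positive real part. If this step function is real, the identity is the Feynman--Kac--Nelson formula \cite[Ch.~V]{Si}. For a complex step function $p'+\ii p''$, consider $p'+\lambda p''$. By \eqref{eq:lions} and \eqref{eq:jensen}, both sides are holomorphic in $\lambda$ on a strip around the imaginary axis. They agree for small real $\lambda$, hence also for $\lambda=\ii$.

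Next, let the step functions converge uniformly to $p(\ii s,\cdot)$. The transfer operators converge in norm, because \eqref{eq:lions} depends continuously on its coefficient. The interactions converge in every $L^m(\mu_0)$, and their exponentials stay bounded in every $L^m(\mu_0)$ by \eqref{eq:jensen}. So the identity holds for $p$ itself.

Finally, let $h(v)\to v$ pointwise, with $|h(v)|\leq|v|$. The right-hand side converges by dominated convergence. So does the left-hand side, since each transfer operator maps $\cH$ into $\cQ\subset D(\varphi(f_j))$.
\end{proof}

If $\sigma$ and $P$ are even in $t$, then $\rk$ is Riemannian. For $\Psi\geq0$ the weight in Proposition \ref{prop:FK} is then a positive measure, namely the $P(\phi)_2$ measure of the cylinder with boundary state $\Psi$. Combining this with Theorems \ref{thm:WF} and \ref{thm:wick} gives an Osterwalder--Schrader reconstruction for that measure, in which the only symmetry of the background is the reflection $s\mapsto-s$.

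\end{document}
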